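\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Ground states and the Pohozaev identity]{Ground states for Berestycki--Lions type problems with and without the Pohozaev identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve an abstract theorem of Alves, Duarte and Souto on minimization over the Pohozaev set. Symmetrization is no longer required, and the minimum is shown to be the least energy of the nontrivial solutions of constant sign, even though such solutions may lie outside the Pohozaev set. This applies to sums of fractional, local and anisotropic $p$-Laplacians with almost everywhere continuous nonlinearities. For $(-\Delta)^su=g(u)$ we prove that the Berestycki--Lions conditions guarantee the Pohozaev identity, or a ground state among all nontrivial solutions, exactly when $s\ge1/2$.
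\end{abstract}

\maketitle

\section{Introduction}

Berestycki and Lions \cite{BL} proved that $-\Delta u=g(u)$ in $\R^N$, $N\ge3$, has a ground state, that is, a nontrivial solution of least energy, under almost necessary conditions on a continuous function $g$. Jeanjean and Tanaka \cite{JT} identified its energy with the mountain pass level. Both arguments rely on the fact that every solution satisfies the Pohozaev identity.

For the fractional problem
\begin{equation}\label{frac}
(-\Delta)^su=g(u)\quad\mbox{in }\R^N,\qquad u\in H^s(\R^N),
\end{equation}
with $G(t)=\int_0^tg$, the identity reads
\begin{equation}\label{poh}
\frac{N-2s}{2}\int_{\R^N}|(-\Delta)^{s/2}u|^2=N\int_{\R^N}G(u).
\end{equation}
It was proved by Chang and Wang \cite{CW} for $g\in C^1$, and by Byeon, Kwon and Seok \cite{BKS} when $s>1/2$ or $g$ has a sufficiently large H\"older exponent. For continuous $g$ and $s\le1/2$, Cingolani, Gallo and Tanaka \cite{CGT} record two open questions: whether \eqref{poh} holds for all solutions, and whether the mountain pass solution has least energy. See also Ikoma \cite{Ik}. For the fractional $p$-Laplacian, Ambrosio \cite{Am} found one solution satisfying the identity and proved it for $C^{1,1}$ solutions. More recent identities concern Lipschitz nonlinearities in bounded domains (Ortega \cite{Or}) and weighted powers (Perera and Sportelli \cite{PS}). In the mixed problem of \cite{MGS}, ground states are compared only with solutions that satisfy the identity.

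Alves, Duarte and Souto \cite[Theorem 1.1]{ADS} gave an abstract existence theorem which avoids the identity. Assuming a symmetrization with compactness properties, they minimize the energy on the Pohozaev set and show that the minimizer is a critical point. Their theorem says nothing about the energy of critical points outside this set. Our aim is to remove the symmetrization and to decide when the minimizer is a ground state.

We keep their notation. Let $X$ be a Banach space, let $\psi_1,\dots,\psi_n,\Phi:X\to\R$ be continuous, let $0<\lambda_i<\lambda_\Phi$, and put
\begin{gather*}
J=\sum_i\psi_i,\qquad I=J-\Phi,\qquad K=\sum_i\lambda_i\psi_i-\lambda_\Phi\Phi,\\
\cP=\{u\ne0:K(u)=0\},\qquad c=\inf_{\cP}I.
\end{gather*}
Our first group of hypotheses is the following.
\begin{itemize}
\item[$(H_1)$] To each $u$ corresponds a continuous path $(u_t)_{t\ge0}$ with $u_0=0$, $u_1=u$, $\psi_i(u_t)=t^{\lambda_i}\psi_i(u)$ and $\Phi(u_t)=t^{\lambda_\Phi}\Phi(u)$.
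\item[$(H_2)$] $\psi_i\ge0$, $J(u)>0$ for $u\neq0$, and $\Phi$ is positive somewhere.
\item[$(H_3)$] $K>0$ in a punctured neighborhood of $0$. If $\Phi(u_k)\ge0$ and $J(u_k)\to0$, then $u_k\to0$.
\item[$(H_4)$] There are $u_k\in\cP$ with $I(u_k)\to c$, and there are $u\ne0$ and $w_k$ in $X$, such that for all $i$
\[
\psi_i(u)+\psi_i(w_k)\le\psi_i(u_k)+o(1),\qquad \Phi(u_k)\le\Phi(u)+\Phi(w_k)+o(1).
\]
\end{itemize}
The second group describes an order structure. We write $\vee$ and $\wedge$ for the pointwise maximum and minimum, and fix $1<p<q<\infty$.
\begin{itemize}
\item[$(O_1)$] $X$ is continuously embedded in $L^p(\R^N)\cap L^q(\R^N)$ and is stable under $\vee$, $\wedge$ and translations. The functional $J$ is convex and translation invariant, its sublevel sets are bounded in $L^q$, and
\[
J(u\vee v)+J(u\wedge v)\le J(u)+J(v).
\]
\item[$(O_2)$] $\Phi(u)=\int G(u)$, where $g$ satisfies $(g_1)$--$(g_3)$ below.
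\end{itemize}
The conditions on the nonlinearity are:
\begin{itemize}
\item[$(g_1)$] $g:\R\to\R$ is locally bounded, and continuous at almost every point;
\item[$(g_2)$] $-\infty<\liminf_{t\to0}tg(t)/|t|^p\le\limsup_{t\to0}tg(t)/|t|^p<0$;
\item[$(g_3)$] $g(t)=o(|t|^{q-1})$ as $|t|\to\infty$;
\item[$(g_4)$] $G$ is positive somewhere.
\end{itemize}
Call a function $u$ \emph{tame} if it is bounded, it is continuous on almost every line parallel to $e_1$, and the set $\{x:\sup_{0\le z\le1}|u(x+ze_1)|>\delta\}$ has finite measure for every $\delta>0$. In our applications every solution is tame.

\begin{theorem}\label{T1}
Assume $(H_1)$--$(H_3)$. Then $c>0$, and $c$ is the mountain pass level of $I$.
\begin{itemize}
\item[(a)] If $(H_4)$ holds, then $c$ is attained. If $I$ is locally Lipschitz, every minimizer $u$ satisfies $0\in\partial I(u)$.
\item[(b)] If $(O_1)$ and $(O_2)$ hold, then $I(u)\ge c$ for every tame critical point $u\ne0$ of constant sign, whether or not $u\in\cP$.
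\end{itemize}
\end{theorem}

Part (a) contains \cite[Theorem 1.1]{ADS}. The hypotheses made there (with $u_1=u$, which is used there tacitly) give $(H_1)$--$(H_3)$. The symmetrized minimizing sequence in \cite[Proposition 2.4]{ADS} satisfies $(H_4)$ with $w_k=0$. Condition $(H_4)$ is a one-sided form of the splitting of Lions \cite{Li} and Brezis and Lieb \cite{BrL}.

The main point is (b). Its proof replaces the dilation path of \cite{JT} by a monotone path made of maxima and minima of translates of $u$. Such envelopes are familiar from the theory of viscosity solutions.

Our second result shows that (b) cannot be obtained from a Pohozaev identity, and that its sign condition cannot be dropped.

\begin{theorem}\label{T2}
Let $0<s<1$, $N>2s$, $p=2$ and $q=2N/(N-2s)$.
\begin{itemize}
\item[(a)] If $s\ge1/2$ and $g$ satisfies $(g_1)$--$(g_4)$, then every solution of \eqref{frac} satisfies \eqref{poh}, and \eqref{frac} has a ground state, of energy $c$.
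\item[(b)] If $s<1/2$, there is an odd, locally H\"older continuous $g$ satisfying $(g_1)$--$(g_4)$ for which \eqref{frac} has a bounded, radial, nonnegative solution violating \eqref{poh}.
\item[(c)] If $s<1/2$, there is a locally H\"older continuous $g$ satisfying $(g_1)$--$(g_4)$ for which \eqref{frac} has bounded radial solutions $u_k$ with $I(u_k)\to-\infty$. In particular, no ground state exists.
\end{itemize}
\end{theorem}

The nonlinearity in (c) is not odd, and we do not determine the best H\"older exponent in (b) and (c).

The paper is organized as follows. Section 2 collects properties of the Pohozaev set, and Section 3 proves Theorem \ref{T1}. Section 4 applies it to a class of equations containing the fractional, anisotropic and (for $N\ge3$) discontinuous problems of \cite{ADS}. For these three problems we obtain ground states among all nontrivial solutions. Section 4 also proves Theorem \ref{T2}(a), and Section 5 proves the remaining parts.

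\section{Preliminary results}

In this section we assume $(H_1)$--$(H_3)$ and set
\[
E=I-\frac{K}{\lambda_\Phi}=\sum_i\Big(1-\frac{\lambda_i}{\lambda_\Phi}\Big)\psi_i,\qquad \cO=\{v\ne0:K(v)\le0\}.
\]

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $\Phi(v)>0$, there is exactly one $t(v)>0$ with $v_{t(v)}\in\cP$. It is the only maximum point of $t\mapsto I(v_t)$, and $I(v_t)\to-\infty$ as $t\to\infty$.
\item[(ii)] $\cO$ is closed, $\inf_{\cO}\Phi>0$ and $c>0$. For $v\in\cO$ we have $E(v)\ge I(v_{t(v)})\ge c$, and the first inequality is strict if $K(v)<0$.
\item[(iii)] A continuous path which meets both $\cO$ and $X\setminus\cO$ meets $\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $t\frac{d}{dt}I(v_t)=K(v_t)$, and $t^{-\lambda_\Phi}K(v_t)$ decreases strictly from $+\infty$ to $-\lambda_\Phi\Phi(v)$. This gives (i).

By $(H_3)$, $\cO$ is at positive distance from $0$, hence closed. On $\cO$ we have $\lambda_\Phi\Phi\ge(\min_i\lambda_i)J>0$, so $(H_3)$ gives $\inf_{\cO}J>0$. Thus $\inf_{\cO}\Phi>0$ and $c=\inf_{\cP}E>0$. For $v\in\cO$ we have $t(v)\le1$, strictly if $K(v)<0$, and $E(v_t)$ is strictly increasing in $t$. This gives (ii).

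For (iii), follow the path from a point outside $\cO$ to its first point in $\cO$. There $K=0$ by continuity.
\end{proof}

Since $\{I<0\}\subset\cO$, every path from $0$ to $\{I<0\}$ meets $\cP$. Together with (i), this shows that $c$ is the mountain pass level.

\begin{proposition}\label{attained}
If $(H_4)$ holds, then $u\in\cP$ and $I(u)=c$.
\end{proposition}

\begin{proof}
By $(H_4)$, $E(u)+E(w_k)\le c+o(1)$ and $K(u)+K(w_k)\le o(1)$. If $K(u)>0$, then $w_k\in\cO$ for large $k$, so $E(w_k)\ge c$. This contradicts $E(u)>0$. Hence $u\in\cO$ and $E(u)\le c$, and Lemma \ref{basic}(ii) concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We need two lemmas, in which $(O_1)$ and $(O_2)$ are assumed. The functional $I$ is then locally Lipschitz. Generalized gradients and directional derivatives are those of Clarke \cite{Cl}. Thus $\partial G(t)$ is the interval between the essential lower and upper limits of $g$ at $t$.

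We say that $u\in X$ is a \emph{solution}, with multiplier $\rho$, if $\rho$ is measurable and
\begin{equation}\label{sol}
\rho(x)\in\partial G(u(x))\ \mbox{ a.e.},\qquad J(v)\ge J(u)+\int\rho\,(v-u)\quad\mbox{for all }v\in X.
\end{equation}
For $J\in C^1$ and $g$ continuous, this is the usual notion of weak solution. We shall prove Theorem \ref{T1}(b) for all tame solutions.

\begin{lemma}
Every critical point of $I$ is a solution.
\end{lemma}

\begin{proof}
If $0\in\partial I(u)$, there is $\zeta\in\partial J(u)\cap\partial\Phi(u)$. By Fatou's lemma, $\langle\zeta,v\rangle\le\int G^0(u;v)$ for $v\in X$. The right side is sublinear and continuous on $L^p\cap L^q$. By the Hahn--Banach theorem, $\zeta$ is represented by some $\rho\in L^{p'}+L^{q'}$ satisfying the same inequality on $L^p\cap L^q$. Taking $v=\pm\one_A$ with $|A|<\infty$ gives $\rho\in\partial G(u)$ a.e.
\end{proof}

\begin{lemma}\label{step}
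Let $w$ be a solution with multiplier $\rho$, and let $v\in X$. If $v'$ lies on the segment from $v$ to $v\vee w$, or on the segment from $v$ to $v\wedge w$, then
\[
J(v')-J(v)\le\int\rho\,(v'-v).
\]
\end{lemma}

\begin{proof}
By $(O_1)$ and \eqref{sol},
\begin{align*}
J(v\vee w)-J(v)&\le J(w)-J(v\wedge w)\le\int\rho\,(w-v)^+,\\
J(v\wedge w)-J(v)&\le J(w)-J(v\vee w)\le-\int\rho\,(v-w)^+.
\end{align*}
This is the assertion at the endpoints. Convexity gives it on the segments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) The minimum is attained by Proposition \ref{attained}. Let $u$ be a minimizer with $0\notin\partial I(u)$. Then $I^0(u;v)<0$ for some $v$. So there is $\delta>0$ such that $I(w+\tau v)\le I(w)-\delta\tau$ for $\|w-u\|<\delta$ and $0\le\tau\le\delta$. Choose a continuous $\tau:[0,\infty)\to[0,\delta]$ with $\tau(1)>0$, supported sufficiently close to $1$. By Lemma \ref{basic}(i), $I<c$ along the path $u_t+\tau(t)v$. This path joins $0$ to $\{I<0\}$ and therefore meets $\cP$, a contradiction.

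(b) By symmetry we may take $u\ge0$. Suppose that $I(u)<c$. Fix $R>0$, and for $0\le k\le2^m$ put
\[
w_k=u(\cdot+k2^{-m}Re_1),\qquad \overline v_k=w_0\vee\dots\vee w_k,\qquad \underline v_k=w_0\wedge\dots\wedge w_k .
\]
Each $w_k$ is a solution, with a multiplier $\rho_k$. As $m\to\infty$, $\overline v_{2^m}$ increases a.e.\ to $U_R=\sup_{0\le z\le R}u(\cdot+ze_1)$.

\emph{Step 1: $U_R\in L^p$.} Put $\overline v_{-1}=0$. Lemma \ref{step} gives
\[
0\le J(\overline v_{2^m})\le\int\sum_{k=0}^{2^m}\rho_k(\overline v_k-\overline v_{k-1}).
\]
Where $\overline v_k>\overline v_{k-1}$ we have $\rho_k\in\partial G(\overline v_k)$. By $(g_2)$ there are $a,\delta>0$ such that, on $\{U_R\le\delta\}$, the sum is at most
\[
-ap\sum_k\overline v_k^{\,p-1}(\overline v_k-\overline v_{k-1})\le-a\,\overline v_{2^m}^{\,p}.
\]
On $\{U_R>\delta\}$, which has finite measure, the sum is bounded independently of $m$. Monotone convergence gives $U_R\in L^p$.

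\emph{Step 2: the energy along the path.} Let $(v_k)$ be either $(\overline v_k)$ or $(\underline v_k)$. For a.e.\ $x$, the sequence $v_k(x)$ is monotone and lies in $[0,U_R(x)]$. Its increments are bounded by $\eta_m(x)=\max_k|w_k(x)-w_{k-1}(x)|$, which tends to $0$ because $u$ is tame. Moreover $\rho_k\in\partial G(v_k)$ where $v_k\ne v_{k-1}$. By Lemma \ref{step}, along the polygonal path with vertices $v_0=u,v_1,\dots,v_{2^m}$ we have
\[
I\le I(u)+\int e_m,\qquad e_m=\sum_{k=1}^{2^m}\Big|\int_{v_{k-1}}^{v_k}|\rho_k-g(t)|\,dt\Big|.
\]
If $g$ is continuous at $t$, then $\partial G(t')$ shrinks to $\{g(t)\}$ as $t'\to t$. So $(g_1)$ and bounded convergence in $t$ give $e_m\to0$ a.e. Also $e_m\le CU_R^p$, because $u$ is bounded and $(g_2)$ holds. By Step 1, $\int e_m\to0$.

Hence, for large $m$, there is a path from $\underline v_{2^m}$ to $\overline v_{2^m}$ through $u$ on which $I<c$. It misses $\cP$. By Lemma \ref{basic}(iii) it lies either inside $\cO$ or outside $\cO$.

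\emph{Step 3: conclusion.} If $u\in\cO$, then $\underline v_{2^m}\in\cO$. But $0\le\underline v_{2^m}\le u\wedge u(\cdot+Re_1)$, and the last function tends to $0$ in $L^p\cap L^q$ as $R\to\infty$. This contradicts $\inf_{\cO}\Phi>0$.

If $u\notin\cO$, then $K(\overline v_{2^m})\ge0$, so $E(\overline v_{2^m})\le I(\overline v_{2^m})<c$. By $(O_1)$, $\|U_R\|_q$ is bounded independently of $R$, so $\sup_RU_R\in L^q$. However, on each line parallel to $e_1$ on which $u\not\equiv0$, this function exceeds a positive constant on a half-line. This is a contradiction.
\end{proof}

\section{Problems involving fractional, local and anisotropic operators}

In this section $\psi_i(u)=\frac1{p_i}\|D_iu\|_{p_i}^{p_i}$, where $1<p_i<N/s_i$ and each $D_i$ is of one of three types:
\begin{itemize}
\item[(I)] $D_iu(x,y)=b_i\big(\frac{x-y}{|x-y|}\big)\dfrac{u(x)-u(y)}{|x-y|^{N/p_i+s_i}}$, with $0<s_i<1$ and $b_i$ measurable and between two positive constants;
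\item[(II)] $D_iu=\nabla u$, with $s_i=1$;
\item[(III)] $D_iu$ is a first order partial derivative of $u$, with $s_i=1$.
\end{itemize}
We assume one of two alternatives. Either some $D_i$ is of type (I) or (II), and $q=Np_i/(N-s_ip_i)$ for this $i$. Or $D_i=\partial_i$ for $1\le i\le N$, and $q=N/(\sum_{i\le N}1/p_i-1)$. Fix $p\in(1,q)$ and consider the reflexive space
\[
X=\{u\in L^p(\R^N):D_iu\in L^{p_i}\mbox{ for all }i\}.
\]
The Sobolev inequality, or Troisi's anisotropic version \cite{Tr}, applied to truncations of $|u|$, gives
\begin{equation}\label{sob}
\|u\|_q^q\le CJ(u)^\beta\quad\mbox{for some }\beta>1.
\end{equation}
We study the problem
\[
\psi_1'(u)+\dots+\psi_n'(u)\in\partial G(u)\quad\mbox{in }\R^N,\tag{$P$}
\]
understood in the sense of \eqref{sol}.

\begin{theorem}\label{T3}
Assume $(g_1)$--$(g_4)$.
\begin{itemize}
\item[(a)] The level $c$ is attained, every minimizer is a solution of $(P)$ of constant sign, and $c$ is the least energy of the nontrivial solutions of constant sign. If $g\ge0$ on $(-\infty,0)$, as in the applications of \cite{ADS}, then every minimizer is a ground state.
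\item[(b)] Suppose that the $b_i$ are constant and that no $D_i$ is of type {\rm(III)}. Suppose also that some $D_i$ is of type {\rm(II)}, or that $p=p_1=\dots=p_n=2$ and $\max_is_i\ge1/2$. Then $K(u)=0$ for every solution $u$, so every minimizer is a ground state.
\end{itemize}
\end{theorem}

We divide the proof into four claims.

\begin{claim}
Conditions $(H_1)$--$(H_3)$, $(O_1)$ and $(O_2)$ hold.
\end{claim}

\begin{proof}
Take $u_t=u(\cdot/t)$, $\lambda_i=N-s_ip_i$ and $\lambda_\Phi=N$. Then $(H_1)$ follows from the continuity of dilations in Lebesgue spaces. If $G(\xi)>0$, then $\Phi>0$ at $\xi$ times a cutoff of a large ball, which gives $(H_2)$. From $G(t)\le-a|t|^p+C|t|^q$, with $a>0$, and \eqref{sob} we get
\begin{equation}\label{coer}
\Phi(u)\le-a\|u\|_p^p+CJ(u)^\beta,
\end{equation}
which gives $(H_3)$. Finally, each $\psi_i$ satisfies the inequality in $(O_1)$. This is an equality for types (II) and (III), and follows from the convexity of $|t|^{p_i}$ for type (I).
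\end{proof}

\begin{claim}
Condition $(H_4)$ holds, and minimizers have constant sign.
\end{claim}

\begin{proof}
We have $\psi_i(u)\ge\psi_i(u\vee0)+\psi_i(u\wedge0)$, with equality for $\Phi$. So if $u\in\cP$, one of $u\vee0$ and $u\wedge0$ lies in $\cO$. By Lemma \ref{basic}(ii), its dilation into $\cP$ has energy at most $I(u)$, and strictly less if $u$ changes sign. This proves the last assertion. It also allows us to take a minimizing sequence $(u_k)\subset\cP$ of one sign, say $u_k\ge0$. It is bounded in $X$, by \eqref{coer} and $E(u_k)\to c$.

Fix a small $\delta>0$ with $G\le0$ on $[0,\delta]$. For every $\tau>0$ we have $G(t)\le\tau t^q+C_\tau\one_{\{t>\delta\}}$ on $[0,\infty)$. Since $\inf_k\Phi(u_k)>0$, it follows that $\inf_k|\{u_k>\delta\}|>0$.

For $\eta>0$, the functions $T_k=(u_k-\eta)^+\wedge\eta^{-1}$ are uniformly bounded and vanish outside sets of uniformly bounded measure. The usual translation estimates in Sobolev spaces and H\"older's inequality give
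\[
\sup_k\|T_k(\cdot+z)-T_k\|_1\to0\quad\mbox{as }z\to0 .
\]
Take first $\eta=\delta/2$, so that $\inf_k\int T_k^2>0$. For a small ball $B$ centered at $0$ we then have $\inf_k\int T_k\,(T_k*\one_B)>0$. Hence, after translating each $u_k$, $\inf_k\int_BT_k>0$. Applying the Kolmogorov--Riesz theorem for a sequence $\eta\to0$, we find a subsequence with $u_k\to u$ a.e.\ and weakly in $X$, where $u\neq0$.

Put $\varphi=u+e^{-|x|^2}$ and $w_k=(u_k-\varphi)^+$. Let $Z_k=\{u_k>\varphi\}$. For type (I), let $Z_k$ denote instead the set of pairs with at least one point in this set. Then $\one_{Z_k}\to0$ a.e. Therefore
\[
|D_iw_k|\le(|D_iu_k|+|D_i\varphi|)\one_{Z_k},\qquad \|\one_{Z_k}D_i\varphi\|_{p_i}\to0,\qquad (1-\one_{Z_k})D_iu_k\rightharpoonup D_iu .
\]
These facts give the inequality for $\psi_i$ in $(H_4)$. The Brezis--Lieb lemma \cite{BrL} gives $\Phi(u_k)=\Phi(u)+\Phi(u_k-u)+o(1)$. Finally, $u_k-u-w_k=u_k\wedge\varphi-u\to0$ in $L^p\cap L^q$ by dominated convergence, so $\Phi(u_k-u)=\Phi(w_k)+o(1)$.
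\end{proof}

\begin{claim}
Every solution $u$ of $(P)$ is tame.
\end{claim}

\begin{proof}
For $A\ge1$ put $v_j=(u-A(2-2^{-j}))^+$ and $Y_j=\|v_j\|_q^q$. Where $v_{j+1}>0$ we have $1\le u\le2^{j+2}v_j$. Testing with $v_{j+1}$ gives $J(v_{j+1})\le C2^{jq}Y_j$. By \eqref{sob}, $Y_{j+1}\le C2^{jq\beta}Y_j^\beta$, with $C$ independent of $A$. For large $A$, $Y_0$ is small, so $Y_j\to0$ and $u\le2A$. The lower bound is analogous. Thus $u$ and $\rho$ are bounded.

If no $D_i$ is of type (I), then $\partial_1u\in L^{p_i}$ for some $i$. So $u$ is absolutely continuous on almost every line parallel to $e_1$, and
\[
\sup_{0\le z\le1}|u(\cdot+ze_1)|\le\int_0^1(|u|+|\partial_1u|)(\cdot+ze_1)\,dz\in L^p+L^{p_i}.
\]
Hence $u$ is tame.

Now let $D_i$ be of type (I). Put $r=\max\{p_i,2\}$ and $r^*=rN/(N-s_ip_i)>r$. For $a,b$ in a bounded set, $(|a|^{p_i-2}a-|b|^{p_i-2}b)(a-b)\ge C^{-1}|a-b|^r$. Let $w=u(\cdot+z)-u$. Test the difference of the equations for $u(\cdot+z)$ and $u$ with $v=(w-k)^+$, $k>0$. Every operator contributes a nonnegative term. Keeping the $i$-th one and using the Sobolev inequality of $W^{s_ip_i/r,\,r}$, we get
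\[
\|v\|_{r^*}^r\le C\iint\frac{|v(x)-v(y)|^r}{|x-y|^{N+s_ip_i}}\,dx\,dy\le C\int v .
\]
So $\mu(k)=|\{w>k\}|$ satisfies $(k'-k)^{r^*}\mu(k')\le C\mu(k)^{(r^*-1)/(r-1)}$ for $k'>k$. The last exponent exceeds $1$. Stampacchia's iteration lemma gives $w\le k+C\mu(k)^\gamma$ for some $\gamma>0$. For each $k>0$, $\mu(k)\to0$ as $z\to0$. Thus $u$ is uniformly continuous. Being in $L^p$, it vanishes at infinity, so it is tame.
\end{proof}

The next claim uses a known convexity argument; compare \cite{PS} and the references there.

\begin{claim}
Under the assumptions of Theorem \ref{T3}{\rm(b)}, every solution satisfies $K(u)=0$.
\end{claim}

\begin{proof}
We have $u\in W^{1,1}_{loc}$. Indeed, in the linear case $\rho\in L^2$, and the Fourier transform gives $u\in H^{2\max s_i}\subset H^1$. Since $\nabla u=0$ a.e.\ on the preimage of a null set, $(g_1)$ gives $\rho\nabla u=\nabla G(u)$.

Let $V\in C_c^\infty(\R^N,\R^N)$ and $u^t=u\circ(\mathrm{id}+tV)^{-1}$. Then $(u^t-u)/t\to-V\cdot\nabla u$ in $L^1$. By \eqref{sol}, $J(u^t)-\int\rho\,u^t$ is minimal at $t=0$. Changing variables in $J(u^t)$ and differentiating, we obtain
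\[
\sum_i\frac1{p_i}\int|D_iu|^{p_i}\Theta_i=\int G(u)\operatorname{div}V .
\]
For type (II), $\Theta_i=\operatorname{div}V-p_i\,e\cdot DV\,e$ with $e=\nabla u/|\nabla u|$. For type (I),
\[
\Theta_i=\operatorname{div}V(x)+\operatorname{div}V(y)-(N+s_ip_i)\frac{(V(x)-V(y))\cdot(x-y)}{|x-y|^2}.
\]
Take $V=x\chi(x/R)$ with $\chi=1$ near $0$. As $R\to\infty$, $\Theta_i\to N-s_ip_i$ and $\operatorname{div}V\to N$ boundedly.
\end{proof}

If $g\ge0$ on $(-\infty,0)$, testing with $u\wedge0$ shows that all solutions are nonnegative. Theorem \ref{T3} now follows from the claims and Theorem \ref{T1}. Theorem \ref{T2}(a) is a special case.

\begin{remark}\rm
Almost everywhere continuity cannot be replaced by measurability in $(g_1)$. Let $u\ge0$ be a nontrivial solution for a continuous $g$, and let $Z\subset(0,\sup u)$ be compact, nowhere dense and of positive measure. For every $\tau>0$, $u$ is also a solution for $g+\tau\one_Z$, and its energy tends to $-\infty$ as $\tau\to\infty$.
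\end{remark}

\section{Problems without the Pohozaev identity or a ground state}

In this section we prove Theorem \ref{T2}(b) and (c). Fix $s<1/2$. Multiplying $(-\Delta)^s$ by a constant only rescales $g$. So we may assume that it acts on functions of one variable as
\[
\cA v(x)=2s\int_\R\frac{v(x)-v(y)}{|x-y|^{1+2s}}\,dy,\qquad\mbox{whence}\quad \cA\one_{(0,\infty)}(x)=\frac{\operatorname{sign}x}{|x|^{2s}} .
\]
Suppose that a bounded function $v$ agrees near $x_0$ with a step function $v_0$ whose only jump is at $x_0$. We call $\cA(v-v_0)(x_0)$ the \emph{stress} of $v$ at $x_0$.

The guiding idea comes from the Peierls--Nabarro model (see \cite{DFV}): a thin transition layer is at rest when its stress equals the mean value of $g$ across the layer. We hold an unbalanced layer at rest by placing an array of smaller layers next to it. Each of these is held by a still smaller array, and so on. We first construct the jumps, and then replace them by layers through a Lyapunov--Schmidt argument.

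\subsection{One array}

\begin{lemma}\label{array}
Let $H$ be large, $M\in\mathbb N$ and $\omega\in[\frac12,\frac32]$. Put $z_i=H\sqrt{Mi}$ and $z_{2M-i}=2HM-z_i$ for $0\le i\le M$. Let $b:[-1,2HM+1]\to\R$ satisfy
\[
b(0)=\omega^{-2s},\qquad \operatorname{Lip}b\le H^{-3/2}M^{-1}.
\]
Then there are intervals $I_i$ centered at $z_i$, with lengths $\ell_i=\omega+O(H^{-1/2})$ depending continuously on $b$, such that the stress of $\sum_i\one_{I_i}$ at each endpoint $x$ is $b(x)+O(1/M)$. The constants depend only on $s$.
\end{lemma}

\begin{proof}
At an endpoint $x$ of $I_i$ the stress is $\ell_i^{-2s}-R_i(x)$, where
\[
R_i(x)=2s\sum_{k\ne i}\int_{I_k}|x-y|^{-1-2s}\,dy .
\]
Let $h_i=z_{i+1}-z_i$. Then $H^2M/(2h_i)$ is the distance from $(z_i+z_{i+1})/2$ to $\{0,2HM\}$. Hence $h_i\ge H/2$, the ratio of consecutive gaps lies in $[\frac13,3]$, and
\begin{equation}\label{gaps}
|h_k-h_i|\le\frac{Ch_ih_k|z_k-z_i|}{H^2M},\qquad \sum_{k\ne i}\frac{h_k}{|z_k-z_i|^{1+2s}}\le CH^{-2s}.
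\end{equation}
Write $R_i^\pm=R_i(z_i\pm\ell_i/2)$. Consider the map $\ell_i\mapsto(b(z_i)+R_i^-)^{-1/(2s)}$ on the set
\[
\tfrac14\le\ell_i\le2,\qquad |\ell_{i+1}-\ell_i|\le h_i/(HM).
\]
Both $R_i^-$ and its Lipschitz constant in $\ell$, for the maximum norm, are $O(H^{-1-2s})$. So the map is a contraction with values $\omega+O(H^{-1/2})$.

To see that it preserves the set, compare the $k$-th term of $R_i^-$ with the $(k+1)$-th term of $R_{i+1}^-$. By \eqref{gaps} they differ by at most $Ch_ih_k|z_k-z_i|^{-1-2s}/(H^2M)$. The two unmatched terms come from $I_0$ and $I_{2M}$. Their centers are at distance at least $\max\{H/2,H^2M/(2h_i)\}$ from $z_{i+1}$ and $z_i$, respectively. Altogether
\[
|R_{i+1}^--R_i^-|\le CH^{-1-2s}\frac{h_i}{HM},\qquad |b(z_{i+1})-b(z_i)|\le H^{-1/2}\frac{h_i}{HM}.
\]
So the set is preserved for large $H$. The fixed point depends continuously on $b$.

It remains to show that $R_i^+-R_i^-=O(1/M)$. By symmetry of the centers we may assume $i\le M$. We have
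\[
R_i^+-R_i^-=\sum_{k\ne i}\operatorname{sign}(k-i)\,F(|z_k-z_i|,\ell_k),
\]
where $|F(t,\ell)|+|\partial_\ell F|+t|\partial_tF|\le Ct^{-2-2s}$. If $|k-i|>i/2$, then $|z_k-z_i|\ge C^{-1}\sqrt{M|k-i|}$, so these terms add up to $O(M^{-1-s})$. For $1\le m\le i/2$, pair the terms $k=i\pm m$. The two distances are comparable to $mh_i$ and differ by $O(m^2h_i/i)$. The two lengths differ by $O(mh_i/M)$. So the pairs contribute at most
\[
C\sum_{m\ge1}m^{-1-2s}\Big(\frac1{ih_i^2}+\frac1M\Big)\le\frac CM .\qedhere
\]
\end{proof}

\subsection{A tree of arrays}

We take $H$ large, and then $M$ large depending on $H$. Set
\begin{gather*}
\sigma=\tfrac12H^{-2s},\qquad \theta=\frac{\sigma}{H^3M},\qquad d_j=\theta^j,\qquad a_j=2^{-j}d_j^{2s}=d_j^\alpha,\qquad t_j=\sum_{i<j}a_i,\\
\eta_j=2s(2M+1)a_{j+1}Hd_{j+1}d_j^{-1-2s}=2^{-j}\eta_0,\\
\mu_0=-\eta_0,\qquad \mu_{j+1}=\mu_j+2^{-j}-\eta_{j+1}.
\end{gather*}
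Thus $t_0=0$, $t_1=1$ and $t_j\uparrow t_\infty<\infty$. We may assume $(4M+2)\theta\le\frac12$ and $\theta^{s/2}\le\frac12$, so that $2s<\alpha\le5s/2$. For fixed $H$, $\eta_0$ is comparable to $M^{-2s}$. Since $s<1/2$,
\begin{equation}\label{key}
1/M=o(\eta_0)\quad\mbox{as }M\to\infty .
\end{equation}
This is what allows each generation to absorb the errors of the previous one.

Let $\cT$ be the rooted tree in which every node has $4M+2$ children. We write $j$ for the generation of a node $\nu$ and $\pi(\nu)$ for its parent. A quantity indexed by the parent of the root is understood to be $0$.

\begin{lemma}\label{tree}
To each $\omega\in[\frac12,\frac32]^{\cT}$ one can associate points $x_\nu$, continuous in $\omega$, and open sets $(0,\infty)=A_0\supset A_1\supset\cdots$ with the following properties.
\begin{itemize}
\item[(i)] The boundary of $A_j$ consists of the points of generation $j$, and these are at least $Hd_j/4$ apart. The children of $x_\nu$ lie in $A_j$, at distance between $0.9\,d_j$ and $1.1\,d_j$ from $x_\nu$.
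\item[(ii)] The function $v=\sum_ja_j\one_{A_j}$ satisfies $0\le t_\infty-v(y)\le C(d_j+|y-x_\nu|)^\alpha$.
\item[(iii)] Let $S_\nu$ be the stress of $v$ at $x_\nu$, and let $\Delta_\nu=S_\nu-\mu_j$. Then
\[
|\Delta_\nu-\Delta_{\pi(\nu)}-(1-\omega_\nu)\eta_j|\le\eta_j/4 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $s$, and $o(1)$ is uniformly small for our choice of $H$ and $M$.

Suppose that $A_0,\dots,A_j$ have been constructed, and let $v^j=\sum_{i\le j}a_i\one_{A_i}$. Fix $\nu$ of generation $j$. If $i<j$ and $|y-x_\nu|\le d_i/2$, then $y\in A_i$ by (i), so $t_\infty-v^j(y)\le2a_{i+1}$. Taking the largest such $i$, or using $t_\infty\le2$ if there is none, gives (ii) for $v^j$. It then holds for $v\ge v^j$ as well.

Let $v_\nu$ be the single step which agrees with $v^j$ near $x_\nu$. By (i), they agree within distance $Hd_j/4$ of $x_\nu$. Use the coordinate $y=\pm(x-x_\nu)/d_j$, with $y>0$ on the side of $A_j$, and put $e(y)=2^j\cA(v^j-v_\nu)(x)$. By (ii), for $|y|\le3$,
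\[
|e'(y)|\le C2^jd_j\int_{Hd_j/4}^\infty t^{\alpha-2-2s}\,dt\le CH^{-1/2}.
\]
The stress of $v^j$ at $x_\nu$ is $S_\nu'=2^{-j}e(0)$, and $\cA v^j=2^{-j}(y^{-2s}+e(y))$ for $0<y\le3$. Define
\[
B(y)=\sigma^{-1}\big(1-y^{-2s}-e(y)+e(0)-\omega_\nu\eta_0\big).
\]
On $[\frac12,2]$ we have $C^{-1}\le\sigma B'\le C$, and $\sigma B(1)=o(1)$. So there is a unique $y_0=1+o(1)$ in this interval with $B(y_0)=\omega_\nu^{-2s}$. The function $b(z)=B(y_0+H\theta z)$ has Lipschitz constant at most $C/(H^2M)$, and Lemma \ref{array} applies. The images of the intervals $I_i$ under $z\mapsto y=y_0+H\theta z$ form the \emph{array of} $\nu$. It lies in the region $y=1+o(1)$, and its endpoints are the children of $x_\nu$. Let $A_{j+1}$ be the union of these arrays. Then (i) and the continuity in $\omega$ persist.

We turn to (iii). By the definition of $\eta_j$, the array of $\nu$, with height $a_{j+1}$, contributes $-(\omega_\nu+o(1))\eta_j$ to the stress at $x_\nu$. By (i), the other arrays in $A_{j+1}$ contribute $O(H^{-1-2s}\eta_j)$ throughout $|y|\le3$. Next consider the descendants of a node of generation $j$ which belong to generations $j+2$ and later. They stay at distance $(1+o(1))d_j$ from that node, and their contribution to the integral of $v$ is $O(M\theta)=o(1)$ times that of its array. Hence
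\begin{equation}\label{S1}
S_\nu=S_\nu'-\omega_\nu\eta_j+o(\eta_j).
\end{equation}
Since $a_{j+1}(Hd_{j+1})^{-2s}=\sigma2^{-j}$, the array of $\nu$ contributes $\sigma2^{-j}(B(y)+O(1/M))$ to the stress at a child $x_{\nu'}$. Adding $\cA v^j$ and the other arrays, and using \eqref{key} and \eqref{S1}, we get
\[
S_{\nu'}'=2^{-j}+S_\nu'-\omega_\nu\eta_j+o(\eta_j)=2^{-j}+S_\nu+o(\eta_j).
\]
Now \eqref{S1} for $\nu'$ gives (iii) for $\nu'$. At the root, (iii) is \eqref{S1} with $S_\nu'=0$.
\end{proof}

\subsection{The nonlinearity}

From now on $H$ and $M$ are fixed, and constants may depend on them. Choose a smooth function $f$ with $f(t)=-t$ near $0$, $f(t)=\theta^{-2s}(1-t)$ near $1$, $\int_0^1f=0$, and $\int_0^tf<0$ for $0<t<1$. By Cabr\'e and Sire \cite[Theorems 2.4 and 2.7]{CS}, there is a solution of $\cA Q=f(Q)$ with
\[
Q(-\infty)=0,\qquad Q(+\infty)=1,\qquad 0<Q'(x)\le C(1+|x|)^{-1-2s}.
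\]
We also use that $\|\varphi\|_{C^\gamma}\le C(\|\varphi\|_\infty+\|(-\Delta)^s\varphi\|_\infty)$ for $\gamma<2s$; see \cite[Proposition 2.9]{Si}.

\begin{lemma}\label{lin}
If $r\in L^\infty(\R)$ and $\int rQ'=0$, then $\cA\varphi-f'(Q)\varphi=r$ has a unique bounded solution with $\varphi(0)=0$. It satisfies $\|\varphi\|_\infty\le C\|r\|_\infty$.
\end{lemma}

\begin{proof}
Write $-f'(Q)=W-W_0$ with $W,W_0$ bounded and continuous, $\inf W>0$, and $W_0\ge0$ compactly supported. The operator $\cA+W$ has a strictly positive inverse on $L^\infty$. The operator $T=(\cA+W)^{-1}W_0$ is compact, since it maps bounded sets to equicontinuous, uniformly decaying families. We have $TQ'=Q'$.

Suppose $T\varphi=\varphi$, and let $\tau$ be the maximum of $\varphi/Q'$ on $\operatorname{supp}W_0$. Then $\tau Q'-\varphi$ is fixed by $T$, is nonnegative on $\operatorname{supp}W_0$, and vanishes at some point. By strict positivity it vanishes identically. So the kernel of $\cA-f'(Q)$ is spanned by $Q'$. By the Fredholm alternative, the range is closed and has codimension one. It is annihilated by $Q'\in L^1$, and the lemma follows.
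\end{proof}

For small $\varepsilon>0$ define
\[
g_0(t)=\varepsilon^{-2s}2^{-j}f\Big(\frac{t-t_j}{a_j}\Big)\quad\mbox{on }[t_j,t_{j+1}],
\]
with $g_0(t)=-\varepsilon^{-2s}t$ for $t<0$ and $g_0=0$ on $[t_\infty,\infty)$. The slopes of $f$ were chosen so that
\begin{equation}\label{wells}
g_0(t)=-(\varepsilon d_j)^{-2s}(t-t_j)\quad\mbox{for }|t-t_j|\le a_j/C .
\end{equation}
Next choose a continuous function $g_*$, independent of $\varepsilon$, which vanishes on $(-\infty,0]$ and near $0$ and $1$, and is constant on $[t_\infty,\infty)$. On each $[t_j,t_{j+1}]$ we require it to have mean value $\mu_j$ and Lipschitz constant at most $C2^{-j}/a_j$. This is possible because $|\mu_{j+1}-\mu_j|\le2^{-j}$.

Put $g=g_0+g_*$. Since $2^{-j}=a_j^{1-2s/\alpha}$, $g$ is locally H\"older continuous. It vanishes at $0$ and $1$, is affine with negative slope near both points, and satisfies
\begin{equation}\label{unbal}
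\int_0^1g=-\eta_0<0 .
\end{equation}

\subsection{From jumps to solutions}

Fix a sign. We regard functions of $x\in\R$ as radial functions of $\mathbf x\in\R^N$ through $x=\pm(|\mathbf x|-L)$.

\begin{proposition}\label{glue}
If $\varepsilon$ is small, then for all large $L$ the equation $(-\Delta)^su=g(u)$ has a radial distributional solution in $\R^N$, bounded uniformly in $L$. For $x<-4$ its values lie in the neighborhood of $0$ where $g$ is affine, and for $x>4$ in the corresponding neighborhood of $1$.
\end{proposition}

\begin{proof}
A constant $\Lambda$ will be fixed below. Constants $C$ do not depend on $\Lambda$, $\varepsilon$ or $L$. The symbol $o(1)$ now denotes a quantity which is small, uniformly in $\nu$ and in the unknowns, when $\varepsilon$ is small depending on $\Lambda$ and $L$ is large depending on $\varepsilon$.

\emph{Step 1: the ansatz.} Given $\omega$, let $v$ be as in Lemma \ref{tree}. Put $B_\nu=[x_\nu-3d_j,x_\nu+3d_j]$, and let $\Omega_\nu$ be $B_\nu$ with the intervals $B_{\nu'}$ of its children removed. To $\Omega_{\rm root}$ we add the two \emph{outer cells} $\{x<-3\}$ and $\{x>3\}$. The other \emph{cells} of $\nu$ are the components of $\Omega_\nu\cap B_\nu$. The sets $\Omega_\nu$ partition $\R$ up to a null set, because $(4M+2)\theta<1$. Let $Y_\nu$ be the cell containing $x_\nu$.

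For a cell $Y$ of $\nu$ put $\chi_Y=(1-\operatorname{dist}(\cdot,Y)/d_{j+1})^+$. These cutoffs have bounded overlap. On $\operatorname{supp}\chi_Y$, $v$ agrees with a function $v_Y$, which is the step $v_\nu$ if $Y=Y_\nu$, and one of the constants $t_j,t_{j+1},t_{j+2}$ otherwise. In the constant case put $V_Y=v_Y$. For $Y=Y_\nu$ put
\[
V_Y(x)=t_j+a_jQ\Big(\pm\frac{x-x_\nu}{\varepsilon d_j}\Big),
\]
oriented like $v_\nu$. In all cases $\cA V_Y=g_0(V_Y)$. Let $\langle\cdot\rangle_\nu$ denote the average over $Y_\nu$ with weight $|V_{Y_\nu}'|$.

The unknowns are $\omega$ and functions $r_\nu\in L^\infty(\R)$ with $\|r_\nu\|_\infty\le\Lambda$. Set $r=2^{-j}(r_\nu-\langle r_\nu\rangle_\nu)$ on $\Omega_\nu$, and let $\varphi_Y$ be the bounded solution of
\[
\cA\varphi_Y-g_0'(V_Y)\varphi_Y=r\one_Y .
\]
For $Y=Y_\nu$ we use Lemma \ref{lin}, rescaled. For the other cells $-g_0'(V_Y)$ is a positive constant, and we use the resolvent. For the outer cells, here and in $\Gamma_Y$ below, we work in $\R^N$ with $(-\Delta)^s$ in place of $\cA$. In all cases
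\begin{equation}\label{small}
|\varphi_Y|\le C\Lambda\varepsilon^{2s}a_j,\qquad |V_Y-v_Y|\le Ca_j\min\Big\{1,\frac{\varepsilon d_j}{|x-x_\nu|}\Big\}^{2s}.
\end{equation}
Define
\[
\xi_Y=V_Y-v_Y+\varphi_Y,\qquad u=v+\sum_Y\chi_Y\xi_Y ,
\]
and let $\tilde u$ be the same sum without the outer cells. Then
\begin{equation}\label{res}
(-\Delta)^su-g(u)=r+\cE,\qquad \cE=\cE_1+\cE_2+\sum_Y\Gamma_Y+\cR-g_*(u),
\end{equation}
where
\begin{gather*}
\cE_1=\cA v-\sum_Y\chi_Y\cA v_Y,\qquad \cE_2=\sum_Y\chi_Y\big(g_0(V_Y)+g_0'(V_Y)\varphi_Y\big)-g_0(u),\\
\Gamma_Y=\cA(\chi_Y\xi_Y)-\chi_Y\cA\xi_Y,\qquad \cR=(-\Delta)^s\tilde u-\cA\tilde u .
\end{gather*}
The series for $u$ converges uniformly. The series of the terms $a_j\cA\one_{A_j}$ and $\chi_Y\cA\xi_Y$ converge in $L^1_{loc}$, since generation $j\ge1$ has $L^1$ norm at most $C_{\varepsilon,\Lambda}((4M+2)\theta)^j$. We show below that $\sum\Gamma_Y$ converges uniformly. Hence \eqref{res} holds in the sense of distributions.

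\emph{Step 2: the local errors.} On $\Omega_\nu$ we have $\cE_1=\cA(v-v_\nu)+O(2^{-j})$, with no error term if $|x-x_\nu|\le d_j/4$. Split $v-v_\nu$ into its parts within and beyond distance $4d_j$ from $x_\nu$. The first part is $O(a_j)$ and is constant within distance $d_{j+1}$ of each point of $\Omega_\nu$. So its contribution is $O(2^{-j})$, with derivative $O(2^{-j}/d_j)$. By Lemma \ref{tree}(ii), the contribution of the second part has derivative $O(2^{-j}/d_j)$ on $B_\nu$; this part vanishes for the root. Hence
\begin{equation}\label{E1}
|\cE_1-S_\nu|\le C2^{-j}\min\{1,|x-x_\nu|/d_j\}\quad\mbox{on }\Omega_\nu .
\end{equation}

At points of $\Omega_\nu$ with $|x-x_\nu|>d_j/4$, \eqref{small} shows that all the arguments of $g_0$ in $\cE_2$ lie in one of the intervals \eqref{wells}. So $\cE_2=0$ there. If $|x-x_\nu|\le d_j/4$, the only nonzero cutoff is $\chi_{Y_\nu}=1$, and Taylor's formula gives $|\cE_2|\le C\Lambda^2\varepsilon^{2s}2^{-j}$. Thus $\cE_2=o(2^{-j})$ on $\Omega_\nu$.

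Also $|g_*(u)-\mu_j|\le C2^{-j}$ on $\Omega_\nu$. The weight $|V_{Y_\nu}'|$ concentrates within distance $o(d_j)$ of $x_\nu$, and $\int_\R g_*(V_{Y_\nu})|V_{Y_\nu}'|=a_j\mu_j$. With \eqref{small} and \eqref{E1} this gives
\begin{equation}\label{mean}
\langle\cE_1+\cE_2-g_*(u)\rangle_\nu=\Delta_\nu+o(2^{-j}).
\end{equation}

\emph{Step 3: the nonlocal errors.} We claim that $\cE_3=\sum_Y\Gamma_Y+\cR$ satisfies
\begin{equation}\label{E3}
\sup|\cE_3|=o(1),\qquad \osc_{B_\nu}\cE_3=o(2^{-j}).
\end{equation}
For a cell $Y$ of $\nu$ other than the outer ones,
\[
\Gamma_Y(x)=2s\int\frac{\chi_Y(x)-\chi_Y(y)}{|x-y|^{1+2s}}\,\xi_Y(y)\,dy .
\]
The kernel is integrable because $2s<1$. So \eqref{small} gives
\[
|\Gamma_Y(x)|\le o(2^{-j})\big(1+|x-x_\nu|/d_j\big)^{-1-2s}.
\]
The same bound holds for $d_j|\Gamma_Y'|$ at distance at least $d_{j+1}/2$ from $\operatorname{supp}\chi_Y$. For the outer cells both bounds hold without the decaying factor.

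By the separation in Lemma \ref{tree}(i), the sum of the $\Gamma_Y$ of generation $i$ is $o(2^{-i})$ everywhere. If $i\le j-2$, the cutoffs of generation $i$ vanish within distance $d_{i+1}/2$ of $B_\nu$. So this sum has derivative $o(2^{-i}/d_i)$ on $B_\nu$. Since $2\theta<1$,
\[
\osc_{B_\nu}\sum_Y\Gamma_Y\le o(1)\Big(\sum_{i\ge j-1}2^{-i}+\sum_{i\le j-2}2^{-i}\theta^{j-i}\Big)=o(2^{-j}).
\]

The stresses $S_\nu$ are bounded, by Lemma \ref{tree}(iii). So the estimates obtained so far bound $\tilde u$ and $\cA\tilde u$, and hence $\|\tilde u\|_{C^{3s/2}}$, by a constant $C'$ depending only on $\varepsilon$ and $\Lambda$. With $\varrho=|\mathbf x|$ we have
\[
\cR(\varrho)=C\int_{\R^N}\frac{\tilde u(\pm(\varrho+z_1-L))-\tilde u(\pm(|\varrho e_1+z|-L))}{|z|^{N+2s}}\,dz .
\]
This is clear for smooth $\tilde u$. It extends by mollification, because of the following bound. Since $\tilde u$ is constant on each side of $[-4,4]$, the numerator is at most a constant times $\min\{1,|z|^2/L\}^{3s/2}$. The numerator is also uniformly $C^{3s/2}$ in $\varrho$. Integrating, we obtain, with a larger $C'$,
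\[
|\cR|\le C'L^{-s},\qquad |\cR(\varrho)-\cR(\varrho')|\le C'L^{-s}|\varrho-\varrho'|^{s/2}.
\]
As $d_j^{s/2}\le2^{-j}$, this completes the proof of \eqref{E3}.

\emph{Step 4: the fixed point.} Put $\kappa_\nu=\langle\cE\rangle_\nu$ and consider the map
\[
r_\nu\mapsto-2^j(\cE-\kappa_\nu)\one_{\Omega_\nu},\qquad \omega_\nu\mapsto\omega_\nu+\frac{\kappa_\nu-\kappa_{\pi(\nu)}}{\eta_j}.
\]
Here the new $r_{\rm root}$ is set to $0$ at values of $x$ which correspond to no point of $\R^N$. Steps 2 and 3 give $\osc_{\Omega_\nu}\cE\le(C_0+o(1))2^{-j}$, with $C_0$ independent of $\Lambda$. Fix $\Lambda=C_0+1$. Then the bounds $\|r_\nu\|_\infty\le\Lambda$ are preserved. By \eqref{mean} and \eqref{E3},
\[
\kappa_\nu-\kappa_{\pi(\nu)}=\Delta_\nu-\Delta_{\pi(\nu)}+o(2^{-j}).
\]
Since $\eta_j=2^{-j}\eta_0$, Lemma \ref{tree}(iii) shows that the new $\omega_\nu$ lies within $\frac14+o(1)$ of $1$.

So the map sends a countable product of intervals and weak$^*$ compact balls into itself. This product is convex, compact and metrizable. The map is also continuous. Indeed, along a convergent sequence of unknowns, the endpoints of each cell converge and each $r\one_Y$ converges weakly$^*$. By the H\"older bounds and uniqueness, each $\varphi_Y$ converges locally uniformly. Hence $\cE$ converges boundedly a.e.

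The Schauder--Tychonoff theorem gives a fixed point. There $r+\cE=\kappa_\nu$ on $\Omega_\nu$, and $\kappa_\nu=\kappa_{\pi(\nu)}$ for all $\nu$. Thus all $\kappa_\nu$ vanish, and $u$ is a solution by \eqref{res}. The remaining assertions follow from \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(b)} and {\rm(c)}]
For (b), take $x=L-|\mathbf x|$ and put $u_L=u$, $\hat g=g$ and $\zeta=1$. For (c), take $x=|\mathbf x|-L$ and put $u_L=u-1$, $\hat g=g(\cdot+1)$ and $\zeta=-1$. Let $\hat G$ be the primitive of $\hat g$ vanishing at $0$.

In both cases $\hat g(t)=-mt$ near $0$ for some $m>0$, and $(g_1)$--$(g_3)$ hold. The function $((-\Delta)^s+m)u_L$ is bounded and supported in $\{|\mathbf x|\le L+4\}$. So $u_L\in H^s(\R^N)$, and $u_L$ is a weak solution. Similarly, for some $m'>0$, $((-\Delta)^s+m')(u_L-\zeta)$ is uniformly bounded and vanishes for $|\mathbf x|<L-4$. The resolvent kernel is integrable, so $u_L(L\mathbf x)\to\zeta$ for $|\mathbf x|<1$ as $L\to\infty$.

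In case (b), $\hat G(\zeta)=-\eta_0$ by \eqref{unbal}, and $\hat G(u_L)\le0$ for $|\mathbf x|>L+4$. Hence $\int\hat G(u_L)<0$ for large $L$, and \eqref{poh} fails. Since $\hat g>0$ on $(-\infty,0)$, testing with $u_L\wedge0$ gives $u_L\ge0$. We may therefore change $\hat g$ outside the range of $u_L$ so that it is odd and satisfies $(g_4)$.

In case (c), $\hat G(\zeta)=\eta_0>0$, so $(g_4)$ holds. Testing the equation with $u_L$ gives
\[
I(u_L)=\int\Big(\tfrac12u_L\hat g(u_L)-\hat G(u_L)\Big).
\]
The integrand is uniformly bounded and vanishes for $|\mathbf x|>L+4$. Since $\hat g(\zeta)=0$, we conclude that $I(u_L)=(-\eta_0+o(1))\,|\{|\mathbf x|<L\}|\to-\infty$ as $L\to\infty$.
\end{proof}

\end{document}
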